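\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb}
\newcommand{\G}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\cc}{\mathfrak{c}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\prs}{\langle\;,\;\rangle}
\newtheorem{theo}{Theorem}[section]
\newtheorem{pr}{Proposition}[section]
\newtheorem{Le}{Lemma}[section]
\newtheorem{co}{Corollary}[section]

\title{Solutions of the modified Yang-Baxter equation on orthogonal groups: the existence problem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}\maketitle

\begin{abstract}
Every complex semi-simple Lie algebra and every oscillator Lie algebra carries a solution of the modified Yang-Baxter equation. We show that this property does not extend to all complex orthogonal Lie algebras, and we find the nilpotency class at which it breaks down. A solution exists whenever a Cartan subalgebra is nilpotent of class at most two. On the other hand, every nilpotent orthogonal Lie group of class at least three becomes, after multiplication by a flat factor, isometric to an orthogonal Lie group which has no solution for any of its bi-invariant metrics. The Lie algebras obtained in this way are neither classical limits of factorizable quantum groups nor direct summands of Drinfeld doubles. We also determine all the solutions on generic two-step nilpotent orthogonal Lie algebras.
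\end{abstract}

\section{Introduction and main results}

An \emph{orthogonal} (or \emph{quadratic}) Lie algebra is a finite dimensional Lie algebra $\G$ with a nondegenerate invariant symmetric bilinear form $\prs$, called an \emph{invariant metric}. It has a canonical invariant 3-form
$$\phi(x,y,z)=\langle[x,y],z\rangle .$$
A bivector $r\in\wedge^2\G$ can be viewed as a skew-symmetric endomorphism $R$ of $\G$. Its Schouten square $[r,r]$ is proportional to $\phi$ exactly when, for some constant $c$,
\begin{equation}\label{m}
[Rx,Ry]-R([Rx,y]+[x,Ry])=-c\,[x,y],\qquad x,y\in\G .
\end{equation}
For $c=0$ this is the classical Yang-Baxter equation. For $c\neq0$ it is the \emph{modified Yang-Baxter equation} of Semenov-Tian-Shansky \cite{sts}, the basic instance of the generalized Yang-Baxter equation. In this paper a \emph{solution} always means a skew-symmetric $R$ satisfying (\ref{m}) with $c\ne0$. Over $\C$ one can take $c=1$, and the solutions correspond to the factorizable Lie bialgebra structures on $\G$ \cite{rs}. These are the classical $r$-matrices whose symmetric part is invariant and nondegenerate.

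Belavin and Drinfeld \cite{bd} classified the solutions on complex simple Lie algebras, and Delorme \cite{del} classified the Manin triples on reductive ones. Outside this setting, the work known to us concerns particular families: the oscillator algebras in \cite{bh,bm}, and orthogonal Lie algebras with a symplectic form in \cite{bbm}. Boucetta and Medina \cite{bm} proved in addition that, on any orthogonal Lie group, a solution of the generalized equation gives a left invariant locally symmetric metric on the dual group.

This leaves a basic question: \emph{does every orthogonal Lie algebra carry a solution?} Over $\R$ there are obstructions which come from the choice of a real form (see \cite{cgr}). Over $\C$ we have found no answer in the literature. The question also matters for quantization. Drinfeld \cite{dr} attached a quasitriangular quasi-Hopf algebra to every orthogonal Lie algebra, and it can be twisted into a Hopf algebra only if a solution exists.

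Let us fix some notation and state our results. We write $C^1\G=\G$ and $C^{j+1}\G=[\G,C^j\G]$. The \emph{class} of a nilpotent Lie algebra is the number of nonzero terms of this series. The \emph{index} of a real metric is the largest dimension of a totally isotropic subspace.

\begin{theo}\label{exist}
Let $\G$ be a complex orthogonal Lie algebra and $\cc$ a Cartan subalgebra. The metric is nondegenerate on $\cc$, and every solution on $\cc$ extends to a solution on $\G$. In particular, $\G$ has a solution in each of the following cases:
\begin{enumerate}
\item $\cc$ has class at most $2$;
\item $\cc$ has a Lie algebra grading $\cc=\cc_1\oplus\dots\oplus\cc_s$ with $\langle\cc_i,\cc_j\rangle=0$ for $i+j\ne s+1$;
\item $\G$ is the complexification of a real orthogonal Lie algebra of index at most $2$.
\end{enumerate}
\end{theo}

So any obstruction must come from a nilpotent Lie algebra of class at least $3$. Our main result says that, from this class on, the absence of solutions is the generic situation in the following sense.

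Let $\h$ be a nilpotent orthogonal Lie algebra whose center $Z(\h)$ is totally isotropic. Every nilpotent orthogonal Lie algebra is the orthogonal sum of such an algebra and an abelian one. Let $U$ be a vector space. Endow $U\oplus U^*$ with the zero bracket and the duality metric, and form the orthogonal sum $\h\oplus U\oplus U^*$. Put
$$Z=Z(\h)\oplus U^*,\qquad V=(\h\oplus U\oplus U^*)/Z^\perp,\qquad N=\dim V,$$
and let $\pi$ be the projection onto $V$. We have $Z^\perp=[\h,\h]\oplus U^*\supset Z$, and the metric identifies $Z$ with $V^*$. For $\psi\in\wedge^3V^*$ define
\begin{equation}\label{twist}
[x,y]_\psi=[x,y]+\psi(\pi x,\pi y,\,\cdot\,).
\end{equation}
The added term lies in $Z$, and both terms lie in $\ker\pi$. Hence
\begin{equation}\label{same}
[[x,y]_\psi,z]_\psi=[[x,y],z].
\end{equation}
So (\ref{twist}) defines a nilpotent orthogonal Lie algebra $\G_\psi$, with $C^j\G_\psi=C^j\h$ for $j\ge3$. We say that a property holds for \emph{generic} $\psi$ if it holds on a non-empty Zariski open subset of $\wedge^3V^*$.

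\begin{theo}\label{main}
Let $\h$ be a complex nilpotent orthogonal Lie algebra of class at least $3$ with totally isotropic center. Let $N$ be odd and large enough in terms of $\dim\h$, and let $\psi$ be generic. Then, for every finite dimensional Lie algebra $\m$, no invariant metric on $\G_\psi\oplus\m$ admits a solution of the modified Yang-Baxter equation. In particular $\G_\psi$ is orthogonal and has no factorizable Lie bialgebra structure.
\end{theo}

In class $2$ the same method gives a complete list. Take $\h=0$. Then $\G_\psi=V\oplus V^*$, and every two-step nilpotent orthogonal Lie algebra with totally isotropic center has this form \cite{nr}.

\begin{theo}\label{two}
Let $\h=0$, let $N$ be large enough and let $\psi$ be generic. The solutions of (\ref{m}) on $\G_\psi=V\oplus V^*$, for a given $c\neq0$, are the maps
$$R(x+\xi)=\alpha x-\alpha\xi+\beta(x,\cdot),\qquad 3\alpha^2=-c,\quad\beta\in\wedge^2V^*.$$
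In particular, for real $\psi$ there is a real solution if and only if $c<0$.
\end{theo}

Theorem \ref{main} has the following consequences.

\begin{co}\label{co1}
Let $\G=\G_\psi$ be as in Theorem \ref{main}.
\begin{enumerate}
\item No quasitriangular quantization of $\G$ has a classical $r$-matrix with nondegenerate symmetric part. In particular Drinfeld's quasi-Hopf algebra of $\G$ is not twist equivalent to a Hopf algebra.
\item $\G$ is not a direct summand of the double of any Lie bialgebra.
\item If $\h$ and $\psi$ are real and $\m$ is a real Lie algebra, then $\G\oplus\m$ has no integrable complex structure which is orthogonal for an invariant metric.
\end{enumerate}
\end{co}

\begin{co}\label{co2}
Let $H$ be a simply connected nilpotent Lie group of class at least $3$ with a bi-invariant metric. For infinitely many $n$, the product $H\times\R^{n,n}$ is isometric to a nilpotent Lie group with a bi-invariant metric whose complexified Lie algebra has no solution, for any invariant metric.
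\end{co}

We add a few comments.
\begin{enumerate}
\item Theorems \ref{exist} and \ref{main} together give a sharp threshold. All complex orthogonal Lie algebras whose Cartan subalgebras have class $s$ carry a solution if and only if $s\le2$.

\item Rational points are Zariski dense. So if $\h$ is defined over $\Q$, we may take $\G_\psi$ defined over $\Q$, and its group has lattices. Such a $\G_\psi$ has no solution over any field of characteristic zero, since a solution would be defined over a subfield which embeds in $\C$. We may also take $\psi$ arbitrarily close to $0$. Thus the obstruction can be created by an arbitrarily small deformation of $\h\oplus U\oplus U^*$.

\item Samelson \cite{sam} constructed invariant complex structures on all compact Lie groups of even dimension, and they can be chosen orthogonal for a bi-invariant metric. By Corollary \ref{co1} this fails for orthogonal Lie groups in general, even when the signature allows an orthogonal almost complex structure (see Section \ref{ex}).

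\item The spectral decomposition and the Cayley transform in Lemma \ref{spec}, and the extension along a triangular decomposition, come from \cite{bd,sts}. Twisting by a 3-form is a case of Bordemann's $T^*$-extension \cite{bor} when $\h=0$. The dimension count for (G3) below follows the usual method for generic stabilizers \cite{ave}. The new point is Proposition \ref{rigid}: a generic twist forces every solution to come from an automorphism which multiplies the generators by a cube root of unity.

\item We do not decide the question for every individual nilpotent algebra. Our examples are not explicit, and we do not know the smallest dimension in which an obstruction occurs.
\end{enumerate}

Section \ref{s2} studies the spectrum of a solution and proves Theorem \ref{exist}. Section \ref{s3} establishes the properties of generic 3-forms that we need, and ends with the proofs of Theorems \ref{main}-\ref{two} and of the corollaries. Section \ref{ex} contains examples. Unless stated otherwise the ground field is $\C$.

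\section{Solutions on an arbitrary orthogonal Lie algebra}\label{s2}

Pairing (\ref{m}) with a vector $z$, we get the equivalent equation
\begin{equation}\label{m1}
\phi(Rx,Ry,z)+\phi(Rx,y,Rz)+\phi(x,Ry,Rz)+c\,\phi(x,y,z)=0.
\end{equation}
From now on $c=1$, unless stated otherwise. With $R_\pm=R\pm1$, equation (\ref{m1}) reads
\begin{equation}\label{m2}
\phi(R_+x,R_+y,R_+z)=\phi(R_-x,R_-y,R_-z).
\end{equation}
For a solution $R$, let $\n_\pm$ be its generalized eigenspace for the eigenvalue $\pm1$. Let $\G_0$ be the sum of the other generalized eigenspaces, and put $\p_\pm=\n_\pm\oplus\G_0$.

\begin{Le}\label{spec}
Let $R$ be a solution on $\G$.
\begin{enumerate}
\item We have $\phi(\n_+,\p_+,\p_+)=\phi(\n_-,\p_-,\p_-)=0$, and $\G_0$ is a subalgebra.
\item If $\G_0=\G$, then $\theta=R_-R_+^{-1}$ is an isometric automorphism of $\G$ with no nonzero fixed vector.
\end{enumerate}
Conversely, if $\theta$ is such an automorphism, then $R=(1+\theta)(1-\theta)^{-1}$ is a solution.
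\end{Le}

{\bf Proof.} On $\p_+$ the map $R_+$ is invertible. By (\ref{m2}), $\theta=R_-R_+^{-1}$ preserves the restriction of $\phi$ to $\p_+$. Since $\theta$ is nilpotent on $\n_+$, for $u\in\n_+$ and $y,z\in\p_+$ we have
$$\phi(u,y,z)=\phi(\theta^ku,\theta^ky,\theta^kz)=0$$
when $k$ is large. Replacing $R$ by $-R$ gives the statement for $\n_-$. As $R$ is skew-symmetric, $\G_0=(\n_+\oplus\n_-)^\perp$. The relations $\phi(\n_\pm,\G_0,\G_0)=0$ then give $[\G_0,\G_0]\subset\G_0$.

If $\G_0=\G$, then $\theta$ is the Cayley transform of a skew-symmetric map, hence an isometry. It preserves $\phi$, so it is an automorphism, and $1-\theta=2R_+^{-1}$ is invertible.

For the converse, $R$ is skew-symmetric and $R_-=\theta R_+$, which gives (\ref{m2}).\hfill$\square$

\begin{Le}\label{sum}
Let $\G$ be a nilpotent Lie algebra whose center is contained in $[\G,\G]$, and let $\m$ be a Lie algebra. If some invariant metric on $\G\oplus\m$ admits a solution, then so does some invariant metric on $\G$.
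\end{Le}

{\bf Proof.} Let $B$ be the metric. Invariance gives $B(\m,[\G,\G])=0$. The radical of $B|_\G$ is an ideal of $\G$. If it were nonzero, it would contain a nonzero central element of $\G$. This element lies in $[\G,\G]$, so it would be orthogonal to both $\G$ and $\m$, which is impossible.

Hence $B|_\G$ is nondegenerate, and $\G^\perp$ is a complementary ideal which commutes with $\G$. Let $p$ be the orthogonal projection onto $\G$ and let $R$ be a solution. For $z\in\G$ and arbitrary $u,v$ we have $\phi(u,v,z)=\phi(pu,pv,z)$. So the skew-symmetric map $pR|_\G$ satisfies (\ref{m1}).\hfill$\square$

\medskip
{\bf Proof of Theorem \ref{exist}.}
Let $\G=\bigoplus_\alpha\G^\alpha$ be the decomposition into generalized weight spaces of $\cc$, with $\G^0=\cc$. By invariance, $\langle\G^\alpha,\G^\beta\rangle=0$ unless $\alpha+\beta=0$, and $\phi(\G^\alpha,\G^\beta,\G^\gamma)=0$ unless $\alpha+\beta+\gamma=0$. In particular $\cc$ is nondegenerate.

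Choose a real linear form $f$ on $\cc^*$ which vanishes on no nonzero weight. Extend a solution on $\cc$ by putting $R=1$ on $\G^\alpha$ if $f(\alpha)>0$, and $R=-1$ if $f(\alpha)<0$. This map is skew-symmetric. It suffices to check (\ref{m2}) on three weight vectors whose weights have sum zero. If all three lie in $\cc$, it holds by assumption. Otherwise one of them is killed by $R_-$ and another by $R_+$, so both sides vanish.

It remains to find a solution on $\cc$ in the three cases.

1. The ideal $D=[\cc,\cc]$ is contained in the center $D^\perp$, so it is totally isotropic. Choose a totally isotropic subspace $W$ dual to $D$. Put $R=\alpha$ on $W$, $R=-\alpha$ on $D$, and $R=0$ on $(W\oplus D)^\perp$. The form $\phi$ factors through $\cc/D^\perp\cong W$. So (\ref{m1}) holds when $3\alpha^2+1=0$.

2. Let $\zeta$ be a primitive $(s+1)$-th root of unity. The map equal to $\zeta^i$ on $\cc_i$ is an isometric automorphism with no nonzero fixed vector, and Lemma \ref{spec} applies.

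3. A Cartan subalgebra of the real form is nondegenerate and has index at most $2$. It is the orthogonal sum of an abelian algebra, on which we take $R=0$, and an algebra $\h$ whose center $Z$ is totally isotropic.

Suppose $\h\ne0$. Then $\h$ is not abelian, so $\dim Z=\dim\h/[\h,\h]\ge2$. Hence $\dim Z=2$ and the metric of $[\h,\h]/Z=Z^\perp/Z$ is definite. The algebra $\h$ acts on this quotient by nilpotent skew-symmetric maps, hence trivially. So $C^3\h\subset Z$. As $\h$ has two generators, $\dim Z^\perp/Z\le1$. Equality holds, because $\phi$ is a nonzero 3-form on $\h/Z$.

Write $\h=\h_1\oplus\h_2\oplus\h_3$ with $\h_3=Z$, with $\h_1$ totally isotropic and dual to $Z$, and with $\h_2=(\h_1\oplus\h_3)^\perp$. The form $\phi$ lies in $\wedge^2\h_1^*\otimes\h_2^*$. So this is a grading as in case 2.\hfill$\square$

\section{Solutions on the twisted algebras $\G_\psi$}\label{s3}

Throughout this section $d=\dim\h$ is fixed and $N$ is large in terms of $d$. In particular $2d\le N/8$. We regard $U$ as a subspace of $V$, of codimension at most $d$. The \emph{kernel} of a form $\eta$ is the space of vectors $x$ with $i_x\eta=0$.

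\begin{Le}\label{rank}
Let $a\in GL(V^*)$ and let $s=\min_{\lambda\in\C}\operatorname{rank}(a-\lambda)$. The endomorphism $\wedge^3a-1$ of $\wedge^3V^*$ has rank at least $s(N-2)(N-4)/32$.
\end{Le}

{\bf Proof.} Let $E_0\subset V^*$ be maximal among the subspaces with $E_0\cap aE_0=0$, and put $Q=V^*/(E_0\oplus aE_0)$. We claim that $s\le2\dim E_0$.

If $\dim Q\le1$, this follows from $s\le N-1$. Suppose $\dim Q\geq2$. By maximality, the images of $v$ and $av$ in $Q$ are linearly dependent for every $v$. So if $v$ has nonzero image, then $av\equiv\lambda(v)v$ in $Q$. Comparing $v$, $v'$ and $v+v'$ shows that $\lambda(v)=\lambda(v')$ when $v$ and $v'$ have independent images. Hence $\lambda$ is constant, and $a-\lambda$ takes its values in $E_0\oplus aE_0$. This proves the claim.

Choose $E\subset E_0$ of dimension $t=\lceil s/4\rceil$, and a subspace $W$ such that $V^*=E\oplus aE\oplus aW$. Apply $\wedge^3a-1$ to $E\wedge W\wedge W$ and project to $\wedge^3(V^*/E)$. The identity contributes nothing. So the image is $aE\wedge aW\wedge aW$, of dimension $t\binom{N-2t}{2}$. Since $t\le(N+2)/4$, we have $N-2t\ge(N-2)/2$, and the bound follows.\hfill$\square$

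\begin{pr}\label{gen}
For $N$ large, a generic $\psi\in\wedge^3V^*$ has the following properties.
\begin{enumerate}
\item[(G1)] Every subspace on which $\psi$ vanishes has dimension less than $N/8$.
\item[(G2)] If $x\neq0$, then $i_x\psi$ vanishes on no subspace of codimension at most $N/4$.
\item[(G3)] If $a\in GL(V)$ and the kernel of $a^*\psi-\psi$ has codimension at most $2d$, then $a$ is a scalar.
\item[(G4)] If $N$ is odd, there is $x\in U$ such that the kernel of $i_x\psi$ is $\C x$.
\end{enumerate}
\end{pr}

{\bf Proof.} For (G1)-(G3) we show that the forms which fail the property lie in a constructible set of positive codimension.

(G1) Put $m=\lceil N/8\rceil$. Vanishing on a given subspace of dimension $m$ imposes $\binom m3$ independent linear conditions on $\psi$. These subspaces depend on $m(N-m)$ parameters, and $\binom m3>m(N-m)$ for $N$ large.

(G2) Put $b=N-\lfloor N/4\rfloor\ge3N/4$. For a line $\C x$ and a subspace $P$ of dimension $b$, the relation $\psi(x,P,P)=0$ imposes at least $\binom{b-1}2\ge b(b-3)/2$ independent conditions. The pairs $(\C x,P)$ depend on fewer than $N+bN/4$ parameters. The difference is at least
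$$\frac b2\left(\frac N4-3\right)-N,$$
which is positive for $N$ large.

(G3) Let $\Sigma$ be the set of 3-forms whose kernel has codimension at most $2d$. Each of them lies in $\wedge^3E$ for some $E\subset V^*$ of dimension $2d$. So $\dim\Sigma\le2dN+\binom{2d}3$.

Fix $s\ge1$. The maps $a$ with $\min_\lambda\operatorname{rank}(a-\lambda)=s$ form a set of dimension at most $1+s(2N-s)\le2Ns$. For each of them, by Lemma \ref{rank}, the forms $\psi$ with $a^*\psi-\psi\in\Sigma$ have codimension at least $s(N-2)(N-4)/32-\dim\Sigma$. The union over these $a$ therefore has codimension at least
$$s\left(\frac{(N-2)(N-4)}{32}-2N\right)-2dN-\binom{2d}3 .$$
For $N$ large this is positive for all $s\ge1$.

(G4) Fix a nonzero $x\in U$. As $\psi$ varies, $i_x\psi$ runs through all 2-forms on the even dimensional space $V/\C x$. So it is nondegenerate there for generic $\psi$.\hfill$\square$

\medskip
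From now on $\psi$ satisfies (G1)-(G4). We write $\G=\G_\psi$, and brackets refer to $\G$. Let $K=U\oplus U^*$, a subspace of codimension $d$ in $\G$ with $\pi(K)=U$. The 3-form of $\G$ is the sum of $\pi^*\psi$ and the 3-form of $\h$. Hence
\begin{equation}\label{K}
\phi(u,y,z)=\psi(\pi u,\pi y,\pi z)\qquad\text{for } y\in K,\ u,z\in\G.
\end{equation}

If $u$ is central in $\G$, then (\ref{K}) gives $\psi(\pi u,U,U)=0$, so $\pi u=0$ by (G2). For such $u$ the added term in (\ref{twist}) vanishes, so $u\in Z$. Thus the center of $\G$ is $Z$, and
\begin{equation}\label{der}
[\G,\G]=Z^\perp=\ker\pi\supset Z .
\end{equation}

We first show that (\ref{K}) holds, up to a factor, for every invariant metric.

\begin{Le}\label{metric}
Suppose that $N$ is odd. Let $B$ be an invariant metric on $\G$ and let $\phi_B$ be its 3-form. There is $\lambda\neq0$ such that
\begin{equation}\label{KB}
\phi_B(u,y,z)=\lambda\,\psi(\pi u,\pi y,\pi z)\qquad\text{for } y\in K,\ u,z\in\G.
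\end{equation}
\end{Le}

{\bf Proof.} Write $B(u,v)=\langle Su,v\rangle$. The map $S$ is invertible, and invariance gives $S[u,v]=[Su,v]=[u,Sv]$. By (\ref{der}), $S$ induces an invertible map $\bar S$ of $V$.

For $y\in K$ we have $[Sy,y]=0$. By (\ref{K}), $\bar Sx$ lies in the kernel of $i_x\psi$ for every $x\in U$. By (G4) this kernel is $\C x$ for $x$ in a non-empty Zariski open subset of $U$. So $\bar S$ acts on $U$ as a scalar $\lambda\ne0$.

Now let $u\in\G$ and $y,z\in K$. The identity $\phi(Su,y,z)=\phi(u,Sy,z)$ and (\ref{K}) give
$$\psi(\bar S\pi u,\pi y,\pi z)=\lambda\,\psi(\pi u,\pi y,\pi z).$$
By (G2), $\bar S=\lambda$ on all of $V$. Finally $\phi_B(u,y,z)=\phi(Su,y,z)$, and (\ref{KB}) follows from (\ref{K}).\hfill$\square$

\begin{pr}\label{rigid}
Let $B$ be an invariant metric on $\G$ which satisfies (\ref{KB}) with $\lambda\ne0$, and let $R$ be a solution for $B$. Then $\pm1$ are not eigenvalues of $R$. The automorphism $\theta=R_-R_+^{-1}$ acts on $V=\G/[\G,\G]$ as a scalar $\zeta$ with $\zeta^3=1$.
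\end{pr}

{\bf Proof.} We apply Lemma \ref{spec} to $(\G,B)$.

The form $\phi_B$ vanishes on $\n_+$ and on $\n_-$. By (\ref{KB}), $\psi$ vanishes on $\pi(\n_\pm\cap K)$. Since $K$ has codimension $d$, (G1) gives
$$\dim\pi(\n_\pm)<N/8+d .$$
We have $\G=\p_+\oplus\n_-$. So $\pi(\p_+)$ has codimension less than $N/8+d$ in $V$, and $P=\pi(\p_+\cap K)$ has codimension less than $N/8+2d\le N/4$.

Let $u\in\n_+$. The relation $\phi_B(u,\p_+,\p_+)=0$ gives $\psi(\pi u,P,P)=0$. So $\pi u=0$ by (G2). The same argument applies to $\n_-$. By (\ref{der}) we obtain $\n_\pm\subset[\G,\G]$, and hence
$$\G=\G_0+[\G,\G].$$
A subalgebra of a nilpotent Lie algebra which maps onto its abelianization is the whole algebra. So $\G_0=\G$, and $\theta$ is an automorphism which preserves $\phi_B$.

Let $a$ be the map induced by $\theta$ on $V$. Take $y\in K\cap\theta^{-1}K$ and $u,z\in\G$. Applying (\ref{KB}) to both sides of $\phi_B(\theta u,\theta y,\theta z)=\phi_B(u,y,z)$, we get
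$$(a^*\psi-\psi)(\pi u,\pi y,\pi z)=0 .$$
So the kernel of $a^*\psi-\psi$ contains $\pi(K\cap\theta^{-1}K)$, which has codimension at most $2d$. By (G3), $a$ is a scalar $\zeta$. Then $(\zeta^3-1)\psi$ has a nonzero kernel, whereas $\psi$ has none by (G2). Hence $\zeta^3=1$.\hfill$\square$

\medskip
We can now prove the remaining results.

\medskip
{\bf Proof of Theorem \ref{main}.}
By (\ref{der}) and Lemma \ref{sum}, we may assume $\m=0$. Suppose that an invariant metric $B$ on $\G$ admits a solution. By Lemma \ref{metric} and Proposition \ref{rigid}, its Cayley transform $\theta$ is an automorphism which acts on $\G/[\G,\G]$ as a cube root of unity $\zeta$.

The space $C^3\G/C^4\G$ is spanned by brackets of three elements of $\G/[\G,\G]$. So $\theta$ acts on it as $\zeta^3=1$. This space equals $C^3\h/C^4\h$, which is nonzero because $\h$ has class at least $3$. Thus $1$ is an eigenvalue of $\theta$, in contradiction with Lemma \ref{spec}.\hfill$\square$

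\medskip
{\bf Proof of Theorem \ref{two}.}
After rescaling $R$ we may assume $c=1$. The given metric satisfies (\ref{KB}) by (\ref{K}). By Proposition \ref{rigid} and Lemma \ref{spec}, $R=(1+\theta)(1-\theta)^{-1}$, where $\theta$ preserves $V^*=[\G,\G]$ and acts on $\G/V^*$ as a cube root of unity $\zeta\neq1$. So $R$ preserves $V^*$ and acts on $\G/V^*$ as the scalar
$$\alpha=\frac{1+\zeta}{1-\zeta},\qquad \alpha^2=-\frac13.$$
Skew-symmetry forces $R=-\alpha$ on $V^*$, and it forces the component $V\to V^*$ of $R$ to be given by a 2-form $\beta$.

Conversely, $\phi=\pi^*\psi$. So for a map $R$ of the stated form, the left side of (\ref{m1}) is $(3\alpha^2+c)\phi(x,y,z)$.\hfill$\square$

\medskip
{\bf Proof of Corollary \ref{co1}.}
1. The classical $r$-matrix of a quasitriangular quantization solves the classical Yang-Baxter equation and has invariant symmetric part. If this part is nondegenerate, it defines a factorizable structure, and Theorem \ref{main} excludes this. A twist of Drinfeld's algebra into a Hopf algebra would be such a quantization, with symmetric part proportional to the inverse of the metric \cite{dr}.

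2. A double is an orthogonal Lie algebra which is the direct sum, as a vector space, of two totally isotropic subalgebras. The map equal to $1$ on the first and to $-1$ on the second is a solution.

3. An orthogonal complex structure $J$ is skew-symmetric. The vanishing of its Nijenhuis tensor is equation (\ref{m}) for $R=J$ and $c=-1$.\hfill$\square$

\medskip
{\bf Proof of Corollary \ref{co2}.}
Write the Lie algebra of $H$ as an orthogonal sum $\h\oplus\m$, with $\m$ abelian and $Z(\h)$ totally isotropic. Take $n=\dim U$ such that $N$ is odd and large, and take $\psi$ real and generic. By Theorem \ref{main}, the complexification of $\G_\psi\oplus\m$ has no solution.

A simply connected Lie group with a bi-invariant metric is a symmetric space, whose curvature tensor is a universal multiple of $[[x,y],z]$. By (\ref{same}), the groups of $\G_\psi\oplus\m$ and of $\h\oplus U\oplus U^*\oplus\m$ have the same metric and the same curvature tensor at the identity. They are therefore isometric, by Cartan's theorem. The second group is $H\times\R^{n,n}$.\hfill$\square$

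\section{Examples}\label{ex}

\begin{enumerate}
\item The oscillator algebra of \cite{bm} has the brackets $[e_{-1},e_j]=\lambda_j\check e_j$, $[e_{-1},\check e_j]=-\lambda_je_j$ and $[e_j,\check e_j]=e_0$. The span of $e_{-1}$ and $e_0$ is an abelian Cartan subalgebra. The construction of Theorem \ref{exist} gives the real solution
$$Re_{-1}=Re_0=0,\qquad Re_j=\check e_j,\qquad R\check e_j=-e_j,\qquad c=-1.$$

\item Let $V$ have the basis $e_1,\dots,e_N$ and let $\omega=e_1^*\wedge e_2^*$. On $V\oplus\R w\oplus V^*$ take the metric given by the duality of $V$ and $V^*$, with $w$ orthogonal to both and $\langle w,w\rangle=1$. Let $V^*$ be central, and put
$$[x,y]=\omega(x,y)\,w+\psi(x,y,\cdot),\qquad[w,x]=\omega(x,\cdot),\qquad x,y\in V .$$
This is $\G_\psi$ for the free three-step nilpotent algebra $\h$ on two generators, which has dimension $5$.

For $\psi=0$ there is a solution, by Theorem \ref{exist}. For $N$ odd and large and $\psi$ generic with integer coefficients, there is none. The algebra $\G_\psi\oplus\R$ carries an invariant metric of signature $(N+1,N+1)$, and $N+1$ is even. It therefore has orthogonal almost complex structures and pairs of complementary totally isotropic subspaces. By Corollary \ref{co1}, none of the former is integrable and none of the latter is a pair of subalgebras.

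\item The genericity assumption in Theorem \ref{main} cannot be dropped in any class. For every Lie algebra $\mathfrak a$, the cotangent algebra $\mathfrak a\ltimes\mathfrak a^*$ has the solution equal to $1$ on $\mathfrak a$ and to $-1$ on $\mathfrak a^*$. Taking $\mathfrak a=\G_\psi$, we see that $\G_\psi$ is a subalgebra of a double, although it is never a direct summand of one.
\end{enumerate}

\end{document}
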